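\documentclass[11pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Li}{\Lambda_\infty}
\newcommand{\mFP}{m_\mathrm{FP}}

\begin{document}
\title{Non-Perturbative Degravitation in Bigravity and Its Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degravitation of the cosmological constant $\Lambda$ is studied in ghost-free bigravity without expanding in $\Lambda$ and for general couplings. We give the exact suppression factor and find that the suppression can persist inside the Vainshtein radius. We then determine how much vacuum energy the mechanism can absorb. If the local graviton masses are non-tachyonic and below $m_*$, the values of $\Lambda$ that allow a negligible curvature fill a range of total length at most $\frac{15}{2}m_*^2$. The coefficient is optimal. The bound applies at any single point of any solution, with no symmetry, weak-field or decoupling limit assumed. With larger coefficients it extends to tachyonic masses, and to the case where only the masses of the gravitational waves are constrained.
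\end{abstract}

\maketitle

\section{Introduction}

The vacuum energy expected from particle physics exceeds the observed cosmological constant (CC) by many orders of magnitude~\cite{Weinberg}. Degravitation is the proposal that this energy is present but barely curves space-time, because the graviton is effectively massive~\cite{ADDG,DHK}. It remains a central motivation~\cite{deRham26} for ghost-free massive gravity~\cite{dRGT} and bigravity~\cite{HR}.

The idea has been tested in several approximations. In the decoupling limit, de Rham, Gabadadze, Heisenberg and Pirtskhalava found a Lorentz-invariant flat solution that screens a large CC~\cite{dRGHP}. They observed that the screening shrinks the Vainshtein radius, and estimated that fifth-force tests then allow only about $(10^{-3}\,\mathrm{eV})^4$ to be screened. For bigravity, Platscher and Smirnov obtained a static potential in which the CC is suppressed by a mixing factor $\cos^2\theta$ outside the Vainshtein radius and is unsuppressed inside~\cite{PS}; see also the review~\cite{FADE}. Their expansion requires $\Lambda$ to differ from one special value by much less than the squared graviton mass. Niedermann and Padilla derived an obstruction to self-tuning for linearly coupled sources, and named Vainshtein screening as a loophole~\cite{NP}. Lorentz violation is another possible way out: with a different potential, it allows an arbitrarily large CC to be screened~\cite{KSS}.

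In this work we treat the CC non-perturbatively. We first extend the potential of Ref.~\cite{PS} to large $\Lambda$ and a general interaction. Our main result is an inequality for the range of $\Lambda$ that can be degravitated while the graviton stays light. The tension behind it was identified in Ref.~\cite{dRGHP}. What is new is that the inequality is exact, has an optimal coefficient, and is uniform in the couplings and the Planck masses. It also covers all solutions, including time-dependent, Lorentz-violating and Vainshtein-screened ones, so it closes both loopholes for this theory.

The framework is set up in Sec.~\ref{sec:frame}, and the vacuum and static solutions are given in Sec.~\ref{sec:sol}. The bound and its consequences follow in Sec.~\ref{sec:bound}, and Sec.~\ref{sec:sum} concludes. Derivations and proofs are in the appendices.

\section{The Bigravity Framework}\label{sec:frame}

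Matter couples to the metric $g$, which interacts with a second metric $f$ through~\cite{HR}
\begin{equation}\label{eq:action}
S=\int\dd^4x\Big\{\frac{M_g^2}{2}\sqrt{-g}\,(R_g-2\Lambda)+\frac{M_f^2}{2}\sqrt{-f}\,R_f
-m^2M_\mathrm{eff}^2\sqrt{-g}\sum_{n=1}^4\beta_ne_n(\X)+\sqrt{-g}\,\mathcal L_\mathrm{matter}\Big\}.
\end{equation}
Here $M_\mathrm{eff}^{-2}=M_g^{-2}+M_f^{-2}$, the $e_n$ are the elementary symmetric polynomials, and $\Lambda$ contains both the bare constant and the matter loops. The matrix $\X$ is the principal square root of $g^{-1}f$. Its four eigenvalues $x_i$ are either all positive, or two are positive and two form a complex conjugate pair with positive real part~\cite{HK}.

We write $\tan\theta=M_f/M_g$ and $b_n=m^2\sin^2\theta\,\beta_n$, and assume that $b_1,b_2,b_3$ do not all vanish. Define
\begin{subequations}
\begin{align}
U(x,y,z)&=b_1(x+y+z)+b_2(xy+yz+zx)+b_3xyz, & P(c)&=U(c,c,c),\\
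\Gamma(x,y)&=\partial_zU=b_1+b_2(x+y)+b_3xy, & \Gamma(c)&=\Gamma(c,c)=\tfrac13P'(c).
\end{align}
\end{subequations}
The Einstein equation for $g$ is
\begin{equation}\label{eq:einstein}
G(g)^\mu{}_\nu+\Lambda\,\delta^\mu_\nu+Y^\mu{}_\nu=M_g^{-2}\,T^\mu{}_\nu .
\end{equation}
As shown in Appendix~\ref{app:eqs}, the interaction term $Y$ has the eigenvalues $Y_i=U(x_j,x_k,x_l)$, where $i,j,k,l$ are distinct.

We also need the graviton mass away from the vacuum. Suppose that $\X$ is diagonal, and stretch $g$ along the eigendirections, $g_{jj}\to(1+h_j)g_{jj}$, at fixed $f$. Then $\delta x_j=-x_jh_j/2$, and
\begin{equation}\label{eq:mij}
\delta Y_i=-\frac12\sum_{j\neq i}m_{ij}^2h_j,\qquad m_{ij}^2\equiv x_j\,\Gamma(x_k,x_l),\qquad Y_i-Y_j=m_{ij}^2-m_{ji}^2 .
\end{equation}
We call the twelve numbers $m_{ij}^2$ the local squared graviton masses. They are entries of the mass term of the linearized equation, which is treated in full in Ref.~\cite{BDS}. Being functions of the eigenvalues, they are scalars and are defined for every $\X$. If all $x_i$ coincide, Eq.~\eqref{eq:mij} is the Fierz--Pauli mass term. A wave with polarization $h_i=-h_j$ in a spatial plane has the squared tensor mass $(m_{ij}^2+m_{ji}^2)/2$.

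\section{Solutions for Large Vacuum Energy}\label{sec:sol}

\subsection{The Asymptotic Regime}

Far from all sources we take $f=c^2g$ with a constant $c>0$. This is an exact solution if $g$ is an Einstein metric whose CC obeys~\cite{HSS}
\begin{equation}\label{eq:vac}
\Li=\Lambda+P(c)=\cot^2\theta\;Q(c),\qquad Q(c)=\frac{b_1}{c}+3b_2+3b_3c+b_4c^2 .
\end{equation}
The Fierz--Pauli mass and the physical mixing angle $\vartheta$ of this vacuum are given by
\begin{equation}
m_g^2=c\,\Gamma(c),\qquad m_f^2=\frac{\cot^2\theta}{c^2}\,m_g^2,\qquad \mFP^2=m_g^2+m_f^2,\qquad \cos^2\vartheta=\frac{m_f^2}{\mFP^2},
\end{equation}
and all $m_{ij}^2$ equal $m_g^2$. A change of $\Lambda$ moves $c$. From $cP'=3m_g^2$ and $\cot^2\theta\,cQ'=2\Li-3m_f^2$ we get the exact response
\begin{equation}\label{eq:chi}
\frac{\dd\ln c}{\dd\Lambda}=-\frac{1}{3\mFP^2-2\Li},\qquad
\chi\equiv\frac{\dd\Li}{\dd\Lambda}=\frac{3\mFP^2\cos^2\vartheta-2\Li}{3\mFP^2-2\Li}.
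\end{equation}
The denominator is positive when the Higuchi bound~\cite{Higuchi} holds. For $c\simeq1$ and $|\Li|\ll m_f^2$, this reduces to the factor $\cos^2\theta$ of Ref.~\cite{PS}. The first equation shows that $c\simeq1$ holds only over a range of $\Lambda$ much smaller than $\mFP^2$.

Degravitation extends beyond that range. Let $c_0>0$ solve $\Lambda+P(c_0)=0$ with $\Gamma(c_0)>0$. At fixed $b_n$ and small $\cot\theta$, the implicit function theorem gives a vacuum that obeys the Higuchi bound and has
\begin{equation}
\Li=\cot^2\theta\;Q(c_0)+\mathcal O(\cot^4\theta).
\end{equation}
If $\Gamma(c)>0$ for all $c>0$, such a root exists for every negative $\Lambda$, however large $|\Lambda|/m^2$ is.

\subsection{The Non-Linear Regime}

We now place a star with Schwarzschild radius $r_S\ll\mFP^{-1}$ in this vacuum:
\begin{equation}\label{eq:ansatz}
\begin{aligned}
\dd s_g^2&=-e^{\nu_1}\dd t^2+e^{\lambda_1}\dd r^2+r^2\dd\Omega^2,\\
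\dd s_f^2&=c^2\left[-e^{\nu_2}\dd t^2+e^{\lambda_2}R'^2\dd r^2+R^2\dd\Omega^2\right],\qquad R=r\,(1+\mu).
\end{aligned}
\end{equation}
Following Ref.~\cite{BC}, we expand in $\nu_i$ and $\lambda_i$ but keep all orders in $\mu$. The resulting equations are known, also with de Sitter asymptotics~\cite{AMN,CLW}. Our concern is how their solution changes with $\Lambda$ when the couplings are held fixed. It depends on\footnote{The sign of $\alpha$ is opposite to that in Ref.~\cite{HM}.}
\begin{equation}
\alpha=\frac{b_2c^2+b_3c^3}{m_g^2},\qquad\beta=\frac{b_3c^3}{m_g^2}.
\end{equation}

Let $\beta>1$ and $\alpha\le\sqrt\beta/2$, and consider the degravitating regime $m_f^2,|\Li|\ll m_g^2$. In Appendix~\ref{app:static} we show that one continuous solution covers all radii $r\ll\mFP^{-1}$ outside the star, so no matching at the Vainshtein radius is needed. It reads
\begin{equation}\label{eq:force}
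\nu_1'=\frac{r_S}{r^2}-\frac{2r}{3}\left[\Li-\frac{m_g^2}{\sqrt\beta}\,\frac{3v-v^3}{2}\right],
\end{equation}
where $v=-\sqrt\beta\,\mu$ falls monotonically from $1$ to $0$ around $r_V=(\sqrt\beta\,r_S/m_g^2)^{1/3}$. At large $r$ it overlaps with the known linear solution~\cite{CCNP,HM}. Up to additive constants, the potential is
\begin{equation}\label{eq:pot}
\nu_1(r)=\begin{cases}
-\dfrac{r_S}{r}-\dfrac{r^2}{3}\Lambda_\mathrm{in},\qquad\Lambda_\mathrm{in}=\Li-\dfrac{m_g^2}{\sqrt\beta}, & r\ll r_V,\\[3mm]
-\dfrac{r_S}{r}\left[\cos^2\vartheta+\dfrac43\sin^2\vartheta\,e^{-\mFP r}\right]-\dfrac{r^2}{3}\Li, & r_V\ll r\ll|\Li|^{-1/2}.
\end{cases}
\end{equation}
We have $m_g^2/\sqrt\beta=\Gamma(c)^{3/2}/\sqrt{b_3}$ and $c\Gamma'/\Gamma=2\alpha$, so Eq.~\eqref{eq:chi} gives
\begin{equation}\label{eq:chiin}
\frac{\dd\Lambda_\mathrm{in}}{\dd\Lambda}=\chi+(1-\chi)\frac{\alpha}{\sqrt\beta}.
\end{equation}
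At $\alpha=0$, a small shift of the vacuum energy is therefore suppressed by the same factor inside and outside the Vainshtein radius. The unsuppressed interior of Ref.~\cite{PS} reflects the choice made there, namely the root $\mu=+1/\sqrt\beta$ at $\alpha=-1$, $\beta=1$. For that root the last term of Eq.~\eqref{eq:chiin} changes sign, and the slope is exactly one.

\section{The Degravitation Bound and Its Consequences}\label{sec:bound}

In the vacuum, Eq.~\eqref{eq:vac} can be written as $\Lambda=\Li-m_g^2(3-3\alpha+\beta)$. For $\alpha$ and $\beta$ of order one, the canceled CC is thus of order $m_g^2$. For large $\alpha$ or $\beta$ it can be far greater, so the size of $\Lambda$ is not bounded. What matters for the CC problem is the \emph{range} of $\Lambda$ that one theory can tolerate.

Let $\kappa$ be an upper bound on the moduli of the eigenvalues of $M_g^{-2}T^\mu{}_\nu-G(g)^\mu{}_\nu$ at a point. It measures the curvature that matter does not account for, and in the vacuum one can take $\kappa=|\Li|$. For a given mass $m_*$, define
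\begin{equation}
\mathcal W=\left\{-P(c)\;:\;c>0,\quad 0\le c\,\Gamma(c)\le m_*^2\right\}.
\end{equation}
This set depends only on $b_1,b_2,b_3$ and $m_*$. The following is the main result of this work.

\medskip
\noindent\textbf{(I)} \emph{Suppose that at one point of a solution of Eq.~\eqref{eq:einstein} the eigenvalues of $\X$ are real and $0\le m_{ij}^2\le m_*^2$ for all $i\ne j$. Then $\Lambda$ lies within a distance $\kappa$ of $\mathcal W$. The values of $\Lambda$ for which this can happen are contained in at most three intervals, of total length}
\begin{equation}\label{eq:main}
\Delta\Lambda\le\frac{15}{2}\,m_*^2+6\kappa .
\end{equation}
\emph{The coefficient $15/2$ cannot be lowered.}
\medskip

The proof, in Appendices~\ref{app:reduce} and~\ref{app:length}, uses only the equation for $g$. The bound therefore holds for all $M_f$ and $\beta_4$, with any matter coupled to $f$, and in massive gravity with any Lorentzian reference metric.

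To see that the coefficient is optimal, choose
\begin{equation}\label{eq:extremal}
(b_1,b_2,b_3)=\left(7,-\tfrac{15}{2},9\right)m_*^2,\qquad c\,\Gamma(c)=m_*^2\left[1-(1-c)(1-3c)^2\right].
\end{equation}
Then $\Gamma>0$ everywhere, $m_g^2\le m_*^2$ for $0<c\le1$, and $P(1)=\frac{15}{2}m_*^2$. Each $c\in[\epsilon,1]$ is an exact vacuum for $\Lambda=\cot^2\theta\,Q(c)-P(c)$. As $\theta\to\pi/2$, these vacua obey the Higuchi bound, $\kappa\to0$, and the range of $\Lambda$ tends to $P(1)-P(\epsilon)$. Letting $\epsilon\to0$ saturates Eq.~\eqref{eq:main}. At $c=5/6$ the same model has $\alpha=0$ and $\beta=25/3$, so it also realizes the interior suppression of Eq.~\eqref{eq:chiin}.

One might try to evade the bound with tachyonic masses, or with a Lorentz-violating background on which only the tensor modes are light. Appendices~\ref{app:sign} and~\ref{app:tensor} show that either changes only the numerical coefficients.

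\medskip
\noindent\textbf{(II)} \emph{If only $|m_{ij}^2|\le m_*^2$ is assumed, with real or complex eigenvalues, then $\Lambda$ is confined to at most three intervals of total length at most $42\,m_*^2+6\kappa$. They depend only on $b_1,b_2,b_3,m_*$ and $\kappa$.}

\medskip
\noindent\textbf{(III)} \emph{Suppose that at one point $\X$ is diagonal in an orthonormal frame of $g$, and that the three squared tensor masses are at most $m_T^2$ in modulus. Then}
\begin{equation}\label{eq:tensor}
\min_{V\in\mathcal V}|\Lambda+V|\le46\,m_T^2+65\,\kappa,\qquad
\mathcal V=\left\{0,\ \mathrm{Re}\,P(c_+),\ \mathrm{Re}\,P(c_-),\ -b_1^2/b_2\right\},
\end{equation}
\emph{where $c_\pm$ are the roots of $\Gamma(c)$, and undefined elements of $\mathcal V$ are omitted.}
\medskip

We do not claim that the coefficients in (II) and (III) are optimal.

In the degravitating regime, $g$ is mostly the massive mode, so limits on the graviton mass apply to it. Gravitational-wave dispersion gives a limit of order $10^{-23}\,\mathrm{eV}$~\cite{LVK}. With this value and $\kappa\sim H_0^2$, Eq.~\eqref{eq:main} allows a range of vacuum energy $M_g^2\Delta\Lambda\lesssim(0.26\,\mathrm{keV})^4$. If the limit is applied to the tensor masses alone, Eq.~\eqref{eq:tensor} allows $(0.7\,\mathrm{keV})^4$. Both are more than twenty orders of magnitude below the QCD contribution. Any stronger mass limit can be inserted directly. For example, the cluster bound of $10^{-29}\,\mathrm{eV}$~\cite{bounds} in Eq.~\eqref{eq:main} gives $(0.26\,\mathrm{eV})^4$. Conversely, the range of $(14\,\mathrm{eV})^4$ considered in Ref.~\cite{PS} needs $m_*\gtrsim3\times10^{-26}\,\mathrm{eV}$.

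The interior of the solution~\eqref{eq:pot} gives a further limit, which needs no measurement of the mass. If planetary orbits require $|\Lambda_\mathrm{in}-\Li|\le\varepsilon$, and $|\Li|\le\kappa$, then
\begin{equation}\label{eq:inner}
\Delta\Lambda\le2\sqrt2\,\varepsilon+4\kappa ,
\end{equation}
as derived in Appendix~\ref{app:inner}. Although $\Lambda_\mathrm{in}$ can be stationary in $\Lambda$, it cannot stay much smaller than the degravitated range.

Finally, the graviton could be so heavy that only the massless mode is observed. The measured Planck mass is then $M_g/\cos\vartheta$, and the inferred vacuum energy is $\rho_\mathrm{obs}=M_g^2\Li/\cos^2\vartheta$. With $\tan\vartheta=c\tan\theta$, Eq.~\eqref{eq:chi} gives
\begin{equation}
\frac{\dd\rho_\mathrm{obs}}{\dd(M_g^2\Lambda)}=1-\frac{4\sin^2\vartheta\;\rho_\mathrm{obs}}{M_g^2\,(3\mFP^2-2\Li)} .
\end{equation}
This is close to one whenever $\mFP^2M_g^2\gg|\rho_\mathrm{obs}|$. In that case the factor $\cos^2\vartheta$ only rescales Newton's constant.

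\section{Summary}\label{sec:sum}

We have followed degravitation in bigravity beyond the expansion in the CC. The suppression of the asymptotic curvature is given exactly by Eq.~\eqref{eq:chi}, and for $\alpha=0$ it extends into the Vainshtein region. The latter statement relies on the weak-field expansion, and we have not examined the stability of the screened solution. The bounds (I)--(III) are exact consequences of the classical field equation. For non-tachyonic masses below $m_*$, the theory can absorb a range of vacuum energy of $\frac{15}{2}m_*^2M_g^2$ and no more, up to the residual curvature. With a light graviton, a larger vacuum energy must be tuned against the couplings, whichever solution describes our universe.

\appendix

\section{Field Equations in Terms of Eigenvalues}\label{app:eqs}

Varying Eq.~\eqref{eq:action} with respect to $g$ gives Eq.~\eqref{eq:einstein}, with~\cite{HR}
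\begin{equation}
Y=\sum_{n=1}^3b_n\sum_{k=0}^n(-1)^ke_{n-k}(\X)\,\X^k .
\end{equation}
This is a polynomial in $\X$, so its eigenvalues follow from the replacement $\X^k\to x_i^k$, even if $\X$ is not diagonalizable. Let $e_n^{(i)}$ be the symmetric polynomials of the other three eigenvalues. Since $e_n=e_n^{(i)}+x_ie_{n-1}^{(i)}$, the inner sum telescopes to $e_n^{(i)}$. Hence $Y_i=U(x_j,x_k,x_l)$, and the definition of $\kappa$ becomes
\begin{equation}\label{eq:kappa}
|\Lambda+Y_i|\le\kappa\quad\text{for all }i .
\end{equation}

The equation for $f$ is $G(f)^\mu{}_\nu+\cot^2\theta\,(b_4\delta^\mu_\nu+\tilde Y^\mu{}_\nu)=0$, where $\tilde Y$ follows from $Y$ by $\X\to\X^{-1}$ and $b_n\to b_{4-n}$. For $f=c^2g$ we have $G(f)^\mu{}_\nu=G(g)^\mu{}_\nu/c^2$, which gives Eq.~\eqref{eq:vac}.

\section{The Static Solution}\label{app:static}

\subsection{Reduction to an Algebraic Equation}

For the ansatz~\eqref{eq:ansatz}, the eigenvalues are $x_t=ce^{(\nu_2-\nu_1)/2}$, $x_r=cR'e^{(\lambda_2-\lambda_1)/2}$ and, twice, $cu$ with $u=1+\mu$. To leading order in the potentials, the $tt$ and $rr$ equations for $g$ with a non-relativistic source are
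\begin{equation}
\frac{(r\lambda_1)'}{r^2}=\frac{\rho}{M_g^2}+\Lambda+U(cR',cu,cu),\qquad
\frac{\lambda_1}{r^2}-\frac{\nu_1'}{r}=\Lambda+U(c,cu,cu).
\end{equation}
We use $3r^2U(cR',cu,cu)=[r^3P(cu)]'$, together with
\[
P(cu)=P(c)+m_g^2(3\mu+3\alpha\mu^2+\beta\mu^3),\qquad U(c,cu,cu)=P(c)+m_g^2(2\mu+\alpha\mu^2).
\]
The CC then appears only in the combination $\Lambda+P(c)=\Li$. Outside a star with a regular center,
\begin{equation}\label{eq:gsol}
\frac{\lambda_1}{r^2}=\frac{r_S}{r^3}+\frac{\Li}{3}+m_g^2\Big(\mu+\alpha\mu^2+\frac\beta3\mu^3\Big),\qquad
\frac{\nu_1'}{r}=\frac{r_S}{r^3}-\frac{2\Li}{3}-m_g^2\Big(\mu-\frac\beta3\mu^3\Big).
\end{equation}
The second equation is Eq.~\eqref{eq:force}. By the exchange symmetry of Appendix~\ref{app:eqs}, $\lambda_2/R^2$ and $R^{-1}\dd\nu_2/\dd R$ are given by the same expressions, with
\[
r_S\to0,\quad m_g^2\to m_f^2,\quad\mu\to-\mu/u,\quad\alpha\to1-\alpha,\quad\beta\to\tilde\beta=1-2\alpha+\beta .
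\]

The Bianchi constraint $\nabla_\mu Y^\mu{}_r=0$ reads
\begin{equation}
\tfrac12\Gamma(cu)\,(x_t\nu_2'-x_r\nu_1')+\tfrac2r\,\Gamma(x_t,cu)\,(cR'-x_r)=0 .
\end{equation}
At leading order this is $(1+2\alpha\mu+\beta\mu^2)(\nu_1'-\dd\nu_2/\dd R)=2(1+\alpha\mu)(\lambda_1-\lambda_2)/r$. Inserting the potentials gives
\begin{align}\label{eq:master}
\frac{r_S}{r^3}(1-\beta\mu^2)={}&-m_g^2\Big[3\mu+6\alpha\mu^2+\Big(2\alpha^2+\frac43\beta\Big)\mu^3-\frac{\beta^2}{3}\mu^5\Big]\nonumber\\
&+\frac{2\Li}{3}\,\mu\left[3+(1+4\alpha)\mu+(\alpha+\beta)\mu^2\right]\\
&-m_f^2\Big[(1+2\alpha\mu+\beta\mu^2)\Big(\mu-\frac{\tilde\beta\mu^3}{3u^2}\Big)+2(1+\alpha\mu)\Big(\mu+\alpha\mu^2+\frac{\tilde\beta\mu^3}{3u}\Big)\Big].\nonumber
\end{align}

\subsection{Existence of the Screened Branch}

Set $\mu=-v/\sqrt\beta$ and $a=\alpha/\sqrt\beta\le\frac12$. For $m_f=\Li=0$, Eq.~\eqref{eq:master} becomes
\begin{equation}
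\frac{r_V^3}{r^3}=\frac{n(v)}{1-v^2},\qquad n(v)=3v-6av^2+\Big(2a^2+\frac43\Big)v^3-\frac{v^5}{3}.
\end{equation}
On $[0,1]$ we have $n'\ge3-12av+(6a^2+\frac73)v^2>0$. This is evident for $a\le0$, and for $0<a\le\frac12$ the discriminant $72a^2-28$ is negative.

Since $\beta>1$, the factor $u$ stays away from zero on this interval. The omitted terms are therefore smooth there, and they vanish at $v=0$. Hence $n(0)=0$ and $n'>0$ persist for sufficiently small $m_f^2/m_g^2$ and $|\Li|/m_g^2$. The ratio $n/(1-v^2)$ then increases from $0$ to $\infty$, which fixes a unique $v\in(0,1)$ at each radius. Along this branch $\mu'>0$ and $u>0$, so $R'>0$ and $\X$ is the principal root.

For $r\ll r_V$ we have $1-v=\mathcal O(r^3/r_V^3)$, which gives the first line of Eq.~\eqref{eq:pot}. For $r\gg r_V$ we have $\mu\simeq-r_S/[(3\mFP^2-2\Li)r^3]$, so the Newtonian term is multiplied by $1+m_g^2/(3\mFP^2-2\Li)\simeq1+\frac13\sin^2\vartheta$. This agrees with the second line at $\mFP r\ll1$.

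\subsection{The Interior Bound}\label{app:inner}

Write $\Gamma(c)=b_3\delta^2$ and $\delta^2=w^2-D$, where $w=c+b_2/b_3$, $D$ is a constant and $b_3>0$. Then $\Li-\Lambda_\mathrm{in}=b_3\delta^3$, so we require $0<\delta\le\delta_0$ with $b_3\delta_0^3=\varepsilon$.

For $D\le0$, this confines $w$ to $|w|\le w_0$, where $w_0^2=\delta_0^2+D$. Over this interval $P$ varies by $2b_3w_0(3\delta_0^2-2w_0^2)\le2\sqrt2\,\varepsilon$. For $D>0$ there are two intervals. On each of them $|\dd w|\le|\dd\delta|$, so $P$ varies by at most $\varepsilon$. Since $\Lambda=\Li-P(c)$, Eq.~\eqref{eq:inner} follows.

\section{Proof of the Degravitation Bound}

The functions $U$ and $\Gamma$ are symmetric and affine in each argument. They are the polar forms of $P$ and $P'/3$, and we use the interpolation identities familiar from the theory of splines~\cite{Ramshaw}. We abbreviate $\Gamma_{kl}=\Gamma(x_k,x_l)$ and $U_{jkl}=U(x_j,x_k,x_l)$, allowing repeated indices. In the first three subsections we set $m_*=1$.

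\subsection{Reduction to a Single Eigenvalue}\label{app:reduce}

Under the hypothesis of (I), order the eigenvalues as $0<x_1\le x_2\le x_3\le x_4$. The numbers $x_4\Gamma_{12}$, $x_4\Gamma_{23}$ and $x_2\Gamma_{34}$ are local squared masses, so they lie in $[0,1]$. By interpolation, $\Gamma_{22}$ lies between $\Gamma_{12}$ and $\Gamma_{23}$, and $\Gamma_{33}$ lies between $\Gamma_{23}$ and $\Gamma_{34}$. Therefore
\begin{equation}\label{eq:three}
x_3\Gamma_{22},\quad x_3\Gamma_{23},\quad x_2\Gamma_{33}\ \in\ [0,1].
\end{equation}
Because $\Gamma_{22},\Gamma_{33}\ge0$, there are $s,t\ge0$ with
\begin{equation}\label{eq:st}
s+t=1,\qquad s^3\Gamma_{22}=t^3\Gamma_{33}.
\end{equation}
Put $c=sx_2+tx_3$. Multiplying $\Gamma(c)=s^2\Gamma_{22}+2st\Gamma_{23}+t^2\Gamma_{33}$ by $c$ and using Eq.~\eqref{eq:st} twice, we find
\begin{equation}
c\,\Gamma(c)=s^2\,(x_3\Gamma_{22})+2st\,(c\,\Gamma_{23})+t^2\,(x_2\Gamma_{33}).
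\end{equation}
By Eq.~\eqref{eq:three} and $c\le x_3$, this lies in $[0,1]$. Thus $-P(c)\in\mathcal W$.

Next, $P(c)=s^3U_{222}+3s^2tU_{223}+3st^2U_{233}+t^3U_{333}$, where
\[
U_{222}=U_{223}-(x_3-x_2)\Gamma_{22},\qquad U_{333}=U_{233}+(x_3-x_2)\Gamma_{33}.
\]
The terms containing $\Gamma$ cancel by Eq.~\eqref{eq:st}, so $P(c)$ is a convex combination of $U_{223}$ and $U_{233}$. Both are values of the affine function $U(x_2,x_3,\cdot\,)$ on $[x_1,x_4]$, and its values at the endpoints are $Y_4$ and $Y_1$. Hence $P(c)$ lies between $Y_1$ and $Y_4$, and Eq.~\eqref{eq:kappa} gives $|\Lambda+P(c)|\le\kappa$.

\subsection{The Length of the Window}\label{app:length}

Let $p(c)=c\,\Gamma(c)$ and $\mathcal S=\{c>0:0\le p\le1\}$. Since $p$ has at most three monotonic pieces, $\mathcal S$ consists of at most three intervals, and so does $\mathcal W=-P(\mathcal S)$. Since $P'=3\Gamma$, Eq.~\eqref{eq:main} follows once we show that
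\begin{equation}
I\equiv\int_{\mathcal S}\Gamma\,\dd c\le\frac52 .
\end{equation}

The two-point Radau rule is exact for quadratic polynomials:
\begin{equation}\label{eq:radau}
\int_{c_1}^{c_1+\ell}\Gamma\,\dd c=\frac{3\ell}{4}\,\Gamma\Big(c_1+\frac\ell3\Big)+\frac\ell4\,\Gamma(c_1+\ell).
\end{equation}
If $c_1\ge0$ and $|p|\le1$ on the interval, the modulus of the right side is at most $\frac94+\frac14=\frac52$. This settles the case of connected $\mathcal S$. It includes $b_3>0$ with roots $c_-\le0<c_+$ of $\Gamma$, for which $p$ is negative on $(0,c_+)$ and increasing afterwards. Three cases of disconnected $\mathcal S$ remain.

\emph{Case 1: $b_3\le0$.} Here $\Gamma$ is concave, so $\{\Gamma\ge0\}$ is an interval. A gap in $\mathcal S$ therefore has endpoints $q_1<q_2$ with $p(q_i)=1$. Outside the gap, $\Gamma$ lies below its secant $(q_1+q_2-c)/(q_1q_2)$. Integrating the secant over $[0,q_1]\cup[q_2,q_1+q_2]$ gives $I\le1+q_1/q_2\le2$.

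\emph{Case 2: $b_3>0$, and $\Gamma$ has no positive root.} Then $\mathcal S=(0,q_1]\cup[q_2,q_3]$ and $1-p=\prod_i(1-c/q_i)$. Direct integration gives, for distinct $i,j,k$,
\begin{equation}
\int_0^{q_i}\Gamma\,\dd c=\frac52-\frac16\Big(3-\frac{q_i}{q_j}\Big)\Big(3-\frac{q_i}{q_k}\Big).
\end{equation}
With $x=q_2/q_1\ge1$ and $y=q_3/q_2\ge1$, the alternating sum of these integrals yields
\begin{equation}
15-6I=(3-y)^2+\frac{(x-1)(y-1)^3}{y}+\Big[\Big(3-\frac1x\Big)\Big(3-\frac1{xy}\Big)-2\Big(3-\frac1y\Big)\Big].
\end{equation}
All three terms are non-negative.

\emph{Case 3: $b_3>0$, and $\Gamma$ has roots $0<c_-\le c_+$.} Define
\[
\phi=\frac{\dd\ln p}{\dd\ln c}=1+\frac{c}{c-c_-}+\frac{c}{c-c_+},\qquad\text{so that}\quad\Gamma\,\dd c=\frac{\dd p}{\phi}.
\]
On $(0,c_-)$ the function $\phi$ decreases, so $p$ has a single maximum $A$ there, and $A\le\frac{4}{27}b_3c_+^3$. Let $J(\tau)$ be the integral of $\Gamma$ over the part of $(0,c_-)$ where $p\le\tau$. For $\tau<A$, the derivative $J'(\tau)$ is the sum of $1/|\phi|$ at the two solutions of $p=\tau$, and this increases with $\tau$. Thus $J$ is convex on $[0,A]$, with $J(0)=0$. Equation~\eqref{eq:radau} gives $J(A)=\frac94p(c_-/3)\le\frac94A$, and hence $J(1)\le\frac94\min(A,1)$.

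On the remaining part of $\mathcal S$, where $c\ge c_+$, $p$ increases from $0$ to $1$. If $p(2c_+)\ge1$, then $\phi\ge4$ on this part, so $I\le\frac94+\frac14$. Otherwise $2b_3c_+^3\le p(2c_+)<1$, so $A<\frac2{27}$, and $\phi\ge3$ gives $I\le\frac16+\frac13$. Together with the example~\eqref{eq:extremal}, this proves (I).

\subsection{Arbitrary Signs and Complex Eigenvalues}\label{app:sign}

First take real, ordered eigenvalues with $|m_{ij}^2|\le N$. As in Appendix~\ref{app:reduce}, $|\Gamma_{22}|\le N/x_4$, and $U_{223}$ lies between $Y_1$ and $Y_4$. Since $U_{223}-P(x_2)=(x_3-x_2)\Gamma_{22}$, the choice $c=x_2$ gives
\begin{equation}\label{eq:weak}
|c\,\Gamma(c)|\le N,\qquad|\Lambda+P(c)|\le N+\max_i|\Lambda+Y_i| .
\end{equation}

Now let the eigenvalues be $x_1\le x_2$, $z$ and $\bar z$, with $\xi=\mathrm{Re}\,z>0$ and $|m_{ij}^2|\le1$. We apply Eq.~\eqref{eq:weak} to the real quadruple $(x_1,x_2,\xi,\xi)$. We have $\Gamma(x_i,\xi)=\mathrm{Re}\,\Gamma(x_i,z)$ and $\xi\le|z|$. All its squared masses are therefore at most $1$ in modulus, except possibly $x_i\Gamma(\xi)$. For these, write $z-x_1=|z-x_1|e^{i\psi}$. Expanding both sides verifies that
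\begin{equation}
\Gamma(\xi)=\cos^2\psi\;\Gamma(z,\bar z)+\sin\psi\left[\sin\psi\;\mathrm{Re}\,\Gamma(x_1,z)+\cos\psi\;\mathrm{Im}\,\Gamma(x_1,z)\right].
\end{equation}
Hence $x_2|\Gamma(\xi)|\le\cos^2\psi+|\sin\psi|\le\frac54$, and we may take $N=\frac54$.

The $Y_i$ of the real quadruple are $U(x_1,x_2,\xi)=\mathrm{Re}\,U(x_1,x_2,z)$, which obeys Eq.~\eqref{eq:kappa}, and $U(x_i,\xi,\xi)$. The latter differs from the former by $(\xi-x_j)\Gamma(x_i,\xi)$ with $\{i,j\}=\{1,2\}$, which is at most $1$ in modulus.

In all cases there is thus a $c>0$ with $|p(c)|\le\frac54$ and $|\Lambda+P(c)|\le\frac94+\kappa$. The set $\{c>0:|p|\le\frac54\}$ has at most three components. By Eq.~\eqref{eq:radau}, $P$ varies by at most $\frac{75}{8}$ on each. The total length is at most $3(\frac{75}{8}+\frac92+2\kappa)<42+6\kappa$, which proves (II).

\subsection{Tensor Masses Only}\label{app:tensor}

Let $x_0$ be the timelike eigenvalue, and put $N=m_T^2+\kappa$ and $\xi_i=x_i-x_0$. For distinct spatial indices, Eqs.~\eqref{eq:mij} and~\eqref{eq:kappa} give
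\begin{equation}\label{eq:data}
|x_j\Gamma_{0k}|\le N,\qquad|\xi_i\Gamma_{jk}|\le2\kappa .
\end{equation}
Write $d(\cdot)$ for the distance to $\mathcal V$. By Eq.~\eqref{eq:kappa}, it suffices to find one $Y_i$ with $d(Y_i)\le46m_T^2+64\kappa$.

We need an elementary estimate in the spirit of Smale's mean value inequality~\cite{Smale}. For $c>0$,
\begin{equation}\label{eq:mean}
d(P(c))\le7\,|\Gamma(c)|\,\min\left\{c,\ 2\left|\Gamma(c)/\Gamma'(c)\right|\right\},
\end{equation}
where both sides are zero if $\Gamma(c)=0$. To prove it, let $\zeta$ be the complex zero of $p$ nearest to $c$. Then $|c-\zeta|\le c$, and summing $1/(c-c_\pm)$ over the roots gives $|\Gamma'(c)/\Gamma(c)|\le2/|c-\zeta|$. At the point $c+s(\zeta-c)$ with $0\le s\le1$, each linear factor of $\Gamma$ is larger in modulus than at $c$ by at most a factor $1+s$. Hence $|P(c)-P(\zeta)|\le3|c-\zeta||\Gamma(c)|\int_0^1(1+s)^2\dd s$. Taking the real part gives Eq.~\eqref{eq:mean}.

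\emph{Case 1: $|\xi_i|\ge x_0/2$ for some $i$.} Write the three arguments of $Y_i=U(x_0,x_j,x_k)$ as $x\le y\le z$. By Eq.~\eqref{eq:data}, $|x\Gamma(y,z)|$, $|y\Gamma(x,z)|$ and $|z\Gamma(x,y)|$ are at most $N'=\max(N,4\kappa)$.

If $x\ge y/2$, interpolation gives $|y\Gamma(y)|\le2N'$. Moreover, $Y_i-P(y)=(z-y)\Gamma(x,y)+(x-y)\Gamma(y)$ has modulus at most $2N'$. Equation~\eqref{eq:mean} then gives $d(Y_i)\le16N'$.

If $x<y/2$, put $L(t)=b_1+b_2t$. The identity $(y-x)L(z)=y\Gamma(x,z)-x\Gamma(y,z)$ gives $|yL(z)|\le4N'$, and likewise $|zL(y)|\le4N'$. We also have $|Y_i-U(0,y,z)|\le N'$, and
\begin{equation}
U(0,y,z)=yL(z)+zL(y)-b_2yz=-\frac{b_1^2}{b_2}+\frac{yL(z)\;zL(y)}{b_2yz}.
\end{equation}
If $|b_2yz|\le4N'$, the first form gives $|Y_i|\le13N'$. Otherwise the second form gives $|Y_i+b_1^2/b_2|\le5N'$. Thus $d(Y_i)\le16N'\le16m_T^2+64\kappa$ throughout Case~1.

\emph{Case 2: $|\xi_i|<x_0/2$ for all $i$.} Choose the labels so that $|\xi_1|$ is smallest. Then $|\Gamma_{01}|\le2N/x_0$, $|x_3-x_1|<x_0$, and $|\xi_1\Gamma_{13}|\le|\xi_2\Gamma_{13}|\le2\kappa$. We use the identities
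\begin{equation}
\xi_3\Gamma_{11}=(x_3-x_1)\Gamma_{01}+\xi_1\Gamma_{13},\qquad
Y_2-P(x_1)=(x_3-x_1)\Gamma_{01}-\xi_1\Gamma_{11}.
\end{equation}
They give $|\xi_1\Gamma_{11}|\le2N+2\kappa$ and $|Y_2-P(x_1)|\le4N+2\kappa$.

If $|\Gamma_{11}|\le2|\Gamma_{01}|$, then $x_1|\Gamma_{11}|\le6N$, and Eq.~\eqref{eq:mean} gives $d(Y_2)\le46N+2\kappa$. Otherwise, $\Gamma_{01}=\Gamma_{11}-\frac12\xi_1\Gamma'(x_1)$ implies $|\Gamma_{11}/\Gamma'(x_1)|\le|\xi_1|$. Equation~\eqref{eq:mean} then gives $d(P(x_1))\le14|\xi_1\Gamma_{11}|$, so $d(Y_2)\le32N+30\kappa$. Both bounds are at most $46m_T^2+64\kappa$, which proves (III).

\end{document}
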